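\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbf{C}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\GG{\mathbf{G}}
\newcommand\PP{\mathbf{P}}

\begin{document}

\title[Power sums of cubic fourfolds and discriminants]
{Varieties of power sums of cubic fourfolds and a discriminant obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ranestad and Voisin proved that the primitive cohomology of a very general
cubic fourfold $F$ admits no nonzero morphism of Hodge structures to the second
cohomology of its variety of power sums $VSP(F,10)$. We give a short proof.
Such a morphism would be a similarity between two rational quadratic spaces of
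dimension $22$, with discriminants $3$ and $19$. This is impossible, because in
even dimension a similarity preserves the discriminant modulo squares.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $6$, and let
$F\subset\PP(V^*)$ be the cubic fourfold with equation $f\in S^3V$. Its variety
of power sums $VSP(F,10)$ is the closure in ${\rm Hilb}_{10}(\PP(V))$ of the
locus of sets $\{[l_1],\ldots,[l_{10}]\}$ of ten distinct points such that $f$
is a linear combination of $l_1^3,\ldots,l_{10}^3$.

Iliev and Ranestad determined this variety up to deformation, by specializing
$F$ to a cubic attached to a $K3$ surface of degree $14$. To state their
result, let $W$ be another vector space of dimension $6$, and let
$$S=\GG(2,W)\cap\PP^8\subset\PP(\wedge^2W)$$
be a general linear section. A point $\xi$ of the Hilbert square $S^{[2]}$
spans a line $\PP(\Lambda_\xi)$, and there is a unique $4$-dimensional subspace
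$U_\xi\subset W$ with $\Lambda_\xi\subset\wedge^2U_\xi$ (see
Section~\ref{secdegree}). Let $P_\xi\subset\wedge^2U_\xi$ be the orthogonal of
$\Lambda_\xi$ for the wedge product
$\wedge^2U_\xi\times\wedge^2U_\xi\to\wedge^4U_\xi$. We denote by $L_S$ the
pull-back of the Pl\"ucker class under the morphism
$$S^{[2]}\to\GG(4,\wedge^2W),\qquad \xi\mapsto P_\xi.$$

\begin{theorem}[Iliev--Ranestad \cite{IR,IR2}]\label{thmIR}
For a general cubic fourfold $F$, the variety $VSP(F,10)$ is a smooth
hyperk\"ahler fourfold. It carries a polarization $L_{vsp}$ such that the pair
$(VSP(F,10),L_{vsp})$ is a deformation of $(S^{[2]},L_S)$.
\end{theorem}

The specialization is \cite[Theorem 3.7 and Proposition 3.11]{IR}. The
statement with polarizations, including the above description of $L_S$, is in
the addendum \cite{IR2}, which corrects \cite[Theorem 3.17]{IR}.

The variety of lines of $F$ is also a deformation of $S^{[2]}$, and by
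Beauville and Donagi \cite{BD} its primitive second cohomology is isomorphic,
after a Tate twist, to the Hodge structure $H^4(F,\QQ)_{prim}$. A similar
relation was once expected for $VSP(F,10)$ (see the introduction of \cite{DV}).
Ranestad and Voisin showed that there is none.

\begin{theorem}[Ranestad--Voisin {\cite[Theorem 1.6]{RV}}]\label{main}
Let $F$ be a very general cubic fourfold. Then every morphism of Hodge
structures
$$\alpha:H^4(F,\QQ)_{prim}\to H^2(VSP(F,10),\QQ)$$
is zero. In particular, every $\Gamma\in CH^3(F\times VSP(F,10))$ acts as zero
on $H^4(F,\QQ)_{prim}$.
\end{theorem}

The proof in \cite{RV} goes through the cubics apolar to a Veronese surface.
It shows that they form a divisor in the moduli space, that this is not a
Noether--Lefschetz divisor, and that along it $VSP(F,10)$ acquires a $K3$
surface of ordinary double points. This takes a detailed study of apolar
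schemes and syzygies, part of it by computer. Addington and Auel \cite{AA}
reproved the Noether--Lefschetz statement by counting points over finite fields
by computer. They did the same for the divisor of cubics used by Iliev and
Ranestad, which had been proposed in \cite{RV} as a second route to
Theorem~\ref{main}. Both routes take the work of Iliev and Ranestad as their
starting point.

We deduce Theorem~\ref{main} from Theorem~\ref{thmIR} directly, with no
degeneration to a singular variety and no Noether--Lefschetz statement about a
divisor. The proof consists in comparing the following two propositions, in
which $q$ is the Beauville--Bogomolov form.

\begin{proposition}\label{propdegree}
For a general cubic fourfold, $q(L_{vsp})=38$.
\end{proposition}

\begin{proposition}\label{propobstruction}
A very general cubic fourfold $F$ has the following property. If $(X,L)$ is any
polarized hyperk\"ahler fourfold of $K3^{[2]}$-type, and if there is a nonzero
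morphism of Hodge structures $H^4(F,\QQ)_{prim}\to H^2(X,\QQ)$, then $q(L)/6$
is the square of a rational number.
\end{proposition}

Proposition~\ref{propdegree} is known: see Mongardi
\cite[Proposition 1.4.16]{Mo}, and \cite[Section 7]{Ma} for the resulting
primitive lattice, of discriminant $19$. We prove it in Section~\ref{secdegree}
by computing a first Chern class. Proposition~\ref{propobstruction} is proved
in Section~\ref{secforms}. Its ingredients are standard. In particular,
discriminants are used by van Geemen \cite[Section 4]{vG} to tell apart
polarizations of a Hodge structure of $K3$ type, and similarities between such
Hodge structures are studied by Varesco \cite{Va}. What this note adds is the
observation that these facts suffice to prove Theorem~\ref{main}.

\subsection{Notation}\label{notation}
``Very general'' means outside a countable union of proper closed algebraic
subsets. Morphisms from a Hodge structure of weight $4$ to one of weight $2$
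have bidegree $(-1,-1)$. The discriminant $d(H)\in\QQ_{>0}/(\QQ^*)^2$ of a
nondegenerate rational quadratic space $H$ is the class of the absolute value
of the Gram determinant of any basis.

For a smooth cubic fourfold $F$ we write $T=H^4(F,\QQ)_{prim}$, with
intersection form $(\ ,\ )$. It has dimension $22$, with
$h^{3,1}=h^{1,3}=1$ and $h^{2,2}=20$, and we let $\omega$ be a generator of
$T^{3,1}$. The lattice $H^4(F,\ZZ)$ is unimodular, and $T$ is the orthogonal of
the square of the hyperplane class, which has self-intersection $3$. Hence
\begin{equation}\label{disccubic}
\dim T=22,\qquad d(T)=3.
\end{equation}

A hyperk\"ahler fourfold $X$ is of $K3^{[2]}$-type if it is a deformation of
the Hilbert square of a $K3$ surface $S$. We use the following facts from
\cite{Be}. The form $q$ on $H^2(X,\ZZ)$ is invariant under deformation. The
spaces $H^{p,2-p}(X)$ and $H^{r,2-r}(X)$ are $q$-orthogonal unless $p+r=2$, and
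$q(\sigma,\overline\sigma)>0$ for $0\neq\sigma\in H^{2,0}(X)$. There is an
orthogonal decomposition
$$H^2(S^{[2]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta,\qquad q(\delta)=-2,$$
where $2\delta$ is the class of the divisor of nonreduced subschemes, and $q$
restricts to the unimodular intersection form on $H^2(S,\ZZ)$. Hence
\begin{equation}\label{discHK}
\dim H^2(X,\QQ)=23,\qquad d(H^2(X,\QQ))=2.
\end{equation}

\section{The polarization of the variety of power sums}\label{secdegree}

Let $S\subset\GG(2,W)$ be as in the introduction, and let $h$ be its hyperplane
class, so that $h^2=14$. For a vector bundle $\mathcal G$ on $S$, let
$\mathcal G^{[2]}$ be the vector bundle on $S^{[2]}$ with fiber
$H^0(\mathcal G|_\xi)$ at $\xi$. We recall the standard formula
\begin{equation}\label{c1taut}
c_1(\mathcal G^{[2]})=c_1(\mathcal G)-({\rm rk}\,\mathcal G)\,\delta.
\end{equation}
To check it, let $\pi:\widetilde{S\times S}\to S^{[2]}$ be the double cover by
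the blow-up of the diagonal, with exceptional divisor $D$ and projections
$p_1,p_2$ to $S$. The map $\pi^*$ is injective on $H^2$, and it sends $\delta$
to $[D]$ and $a\in H^2(S,\ZZ)$ to $p_1^*a+p_2^*a$. So \eqref{c1taut} follows
from the exact sequence
$$0\to\pi^*\mathcal G^{[2]}\to p_1^*\mathcal G\oplus p_2^*\mathcal G\to
(p_1^*\mathcal G)|_D\to0.$$

\begin{lemma}\label{lembundles}
The spaces $\Lambda_\xi$ and $U_\xi$ are the fibers of vector bundles $\Lambda$
and $\mathcal U$ on $S^{[2]}$, with
$$c_1(\Lambda^*)=h-\delta,\qquad c_1(\mathcal U^*)=h-2\delta.$$
\end{lemma}

\begin{proof}
The restriction map $\wedge^2W^*\to H^0(\mathcal O_\xi(1))$ is surjective, with
kernel the annihilator of $\Lambda_\xi$. Thus
$\Lambda^*=\mathcal O_S(1)^{[2]}$.

Let $\mathcal A\subset W\otimes\mathcal O_S$ be the tautological subbundle of
rank $2$, so that $c_1(\mathcal A^*)=h$. Being general, $S$ contains no line,
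and therefore the line $\PP(\Lambda_\xi)\subset\PP^8$ is not contained in
$\GG(2,W)$. If $\xi$ consists of two points $[A]$ and $[A']$, this says that
$A\cap A'=0$. If $\xi$ is given by a tangent vector $u\in{\rm Hom}(A,W/A)$ at
$[A]$, it says that $u$ has rank $2$. So there are independent vectors
$e_1,\ldots,e_4\in W$ for which one of the following holds:
\begin{enumerate}
\item $A=\langle e_1,e_2\rangle$, $A'=\langle e_3,e_4\rangle$, and
$\Lambda_\xi=\langle e_1\wedge e_2,\ e_3\wedge e_4\rangle$;
\item $\xi={\rm Spec}\,\CC[\epsilon]/(\epsilon^2)$, the bundle
$\mathcal A|_\xi$ is generated by $e_1+\epsilon e_3$ and $e_2+\epsilon e_4$,
and $\Lambda_\xi=\langle e_1\wedge e_2,\ e_1\wedge e_4+e_3\wedge e_2\rangle$.
\end{enumerate}
In both cases $\Lambda_\xi$ contains a $2$-vector of rank $4$, so
$U_\xi=\langle e_1,\ldots,e_4\rangle$ is the only $4$-dimensional subspace with
$\Lambda_\xi\subset\wedge^2U_\xi$. In both cases the kernel of
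$W^*\to H^0(\mathcal A^*|_\xi)$ is the annihilator of $U_\xi$. The target has
dimension $4$, so this map is surjective, and
$\mathcal U^*=(\mathcal A^*)^{[2]}$. We conclude by \eqref{c1taut}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdegree}]
The wedge product on $\wedge^2U_\xi$ is nondegenerate. Hence the $P_\xi$ are
the fibers of the vector bundle $\mathcal P$ defined by the exact sequence
$$0\to\mathcal P\to\wedge^2\mathcal U\to\Lambda^*\otimes\det\mathcal U\to0.$$
As $\mathcal U$ has rank $4$ and $\Lambda$ has rank $2$, we get
$$L_S=-c_1(\mathcal P)
=c_1(\Lambda^*)+2c_1(\mathcal U)-3c_1(\mathcal U)
=c_1(\Lambda^*)+c_1(\mathcal U^*)=2h-3\delta.$$
By Theorem~\ref{thmIR} and the deformation invariance of $q$,
\[
q(L_{vsp})=q(2h-3\delta)=4\cdot14-9\cdot2=38.\qedhere
\]
\end{proof}

\section{Quadratic forms on the cohomology of a very general cubic}
\label{secforms}

\begin{definition}
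A \emph{Hodge form} on $T=H^4(F,\QQ)_{prim}$ is a rational symmetric bilinear
form, possibly degenerate, for which $T^{p,4-p}$ and $T^{r,4-r}$ are orthogonal
unless $p+r=4$. In other words, it is a Hodge class in $S^2T^*$.
\end{definition}

The next lemma is well known. We include a proof.

\begin{lemma}\label{lemgeneral}
For a very general cubic fourfold $F$:

{\rm(i)} every Hodge form on $T$ is a rational multiple of the intersection
form;

{\rm(ii)} a rational linear form on $T$ which vanishes on $\omega$ is zero.
\end{lemma}

\begin{proof}
(i) Let $B\subset\PP(S^3V)$ be the open set of smooth cubics. Over its
universal cover $\widetilde B$ we identify all the primitive cohomology groups
with a fixed quadratic space $T$. The period map $t\mapsto[\omega_t]$ sends
$\widetilde B$ to the smooth quadric
$$Q=\{[x]\mid (x,x)=0\}\subset\PP(T_\CC),$$
whose tangent space at $[\omega]$ is ${\rm Hom}(T^{3,1},T^{2,2})$. By
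Griffiths' residue theory \cite[Chapter 6]{Vo}, the differential of the period
map at $f$ is, up to a nonzero constant, the multiplication map
$S^3V/\CC f\to{\rm Hom}(R_f^0,R_f^3)=R_f^3$, where $R_f$ is the Jacobian ring.
This map is surjective, so the period map is a submersion.

Let $b$ be a rational symmetric bilinear form on $T$ which is not a multiple of
$(\ ,\ )$, and let $Z_b\subset\widetilde B$ be the locus where $b$ is a Hodge
form. On $Z_b$ we have $b(\omega_t,\omega_t)=0$, and the equation $b(x,x)=0$
defines a proper subvariety of the irreducible quadric $Q$. Hence $Z_b$ has
measure zero, and so has its image in $B$.

Now, for a polarized variation of Hodge structure on a smooth algebraic
variety, the locus where some determination of a given multivalued flat
rational section is a Hodge class is a closed algebraic subset
\cite[Corollary 1.3]{CDK}. The image of $Z_b$ is therefore a proper closed
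algebraic subset of $B$. There are countably many $b$, and (i) holds outside
the union of these subsets.

(ii) Such a linear form $\lambda$ also vanishes on $\overline\omega$, so
$(x,y)\mapsto\lambda(x)\lambda(y)$ is a Hodge form. Its rank is at most $1$, so
it is zero by (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propobstruction}]
Let $F$ be as in Lemma~\ref{lemgeneral}, and let $\alpha:T\to H^2(X,\QQ)$ be a
nonzero morphism of Hodge structures. Put
$\sigma=\alpha(\omega)\in H^{2,0}(X)$. Lemma~\ref{lemgeneral}(ii), applied to
the coordinates of $\alpha$ in a rational basis, shows that $\sigma\neq0$.
Since $L$ is of type $(1,1)$, we have $q(\sigma,L)=0$, and the same statement
gives
\begin{equation}\label{orthogonal}
q(\alpha(x),L)=0\qquad\text{for all }x\in T.
\end{equation}
The pull-back of $q$ by $\alpha$ is a Hodge form. By Lemma~\ref{lemgeneral}(i),
there is $c\in\QQ$ such that
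\begin{equation}\label{similarity}
q(\alpha(x),\alpha(y))=c\,(x,y)\qquad\text{for all }x,y\in T,
\end{equation}
and $c\neq0$ because $c\,(\omega,\overline\omega)=q(\sigma,\overline\sigma)>0$.

Let $x_1,\ldots,x_{22}$ be a basis of $T$. By \eqref{orthogonal} and
\eqref{similarity}, the $23$ vectors $L,\alpha(x_1),\ldots,\alpha(x_{22})$ have
Gram determinant
$$q(L)\cdot c^{22}\cdot\det\bigl((x_i,x_j)\bigr).$$
It is nonzero, since $q(L)>0$ for a polarization, so these vectors form a basis
of $H^2(X,\QQ)$. As $c^{22}$ is a square, \eqref{disccubic} and \eqref{discHK}
give
$$2=3\,q(L)\qquad\text{in }\QQ_{>0}/(\QQ^*)^2.$$
Thus $q(L)/6$ is a square.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove a slightly stronger statement, in which the variety of power sums may
come from a second cubic. Theorem~\ref{main} is the case $F'=F$.

\begin{theorem}\label{thmtwo}
Let $F$ be a cubic fourfold satisfying the conclusions of
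Lemma~\ref{lemgeneral}, and let $F'$ be a cubic fourfold satisfying those of
Theorem~\ref{thmIR}. Then every morphism of Hodge structures between
$H^4(F,\QQ)_{prim}$ and $H^2(VSP(F',10),\QQ)$, in either direction, is zero. In
particular, every $\Gamma\in CH^3(F\times VSP(F',10))$ acts as zero on
$H^4(F,\QQ)_{prim}$.
\end{theorem}

\begin{proof}
The fourfold $X=VSP(F',10)$ is of $K3^{[2]}$-type by Theorem~\ref{thmIR}, and
$q(L_{vsp})/6=19/3$ by Proposition~\ref{propdegree}. This is not a square in
$\QQ$, so by Proposition~\ref{propobstruction} every morphism of Hodge
structures $T\to H^2(X,\QQ)$ is zero. This applies to the restriction of
$[\Gamma]_*$ to $T$. It also applies to the adjoint, with respect to $q$ and
$(\ ,\ )$, of a morphism $H^2(X,\QQ)\to T$, which is therefore zero as well.
\end{proof}

\begin{remark}
The condition in Proposition~\ref{propobstruction} cannot be improved. The
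Pl\"ucker polarization on the variety of lines of $F$ has $q(L)=6$, and the
incidence correspondence gives a nonzero morphism \cite{BD}.
\end{remark}

\begin{remark}
It is observed in \cite[Section 1]{RV} that the complex variations of Hodge
structure on $H^4(F,\CC)_{prim}$ and $H^2(VSP(F,10),\CC)_{prim}$ become
isomorphic locally, after a change of coordinates on the base. This is
consistent with our proof, since the obstruction lies in the rational structure
and disappears as soon as $\sqrt{57}$ is adjoined to $\QQ$.
\end{remark}

\end{document}
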